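\documentclass{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amssymb,amsmath,amsthm,bm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem*{questionx}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{chunk}[theorem]{}
\newtheorem{question}[theorem]{Question}

\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\N}{\mathbb N}
\newcommand{\V}{\mathcal V}
\newcommand{\f}{\bm f}
\newcommand{\g}{\bm g}
\newcommand{\m}{\mathfrak m}
\newcommand{\p}{\mathfrak p}
\newcommand{\q}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
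\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\cid}{cid}
\DeclareMathOperator{\height}{ht}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\Spec}{Spec}

\title{Exact realization and connectedness of cohomological support varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The cohomological support variety $\V_R(R)$ of a local ring with $n$ defining relations is a closed cone in $\A^n_k$. We study which cones occur. We show that a cone defined by $r$ forms occurs, exactly and in its given embedding, as soon as it contains a linear subspace of a dimension depending only on $r$. Hence, once the number and degrees of the equations are fixed and $n$ is large, every cone is the support variety of an almost complete intersection. We also find obstructions that apply to all local rings: the projectivization of $\V_R(R)$ is connected, and it is never a point or a curve other than a line.
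\end{abstract}
\maketitle

\section*{Introduction}

Support varieties entered commutative algebra through Avramov's work on modules over complete intersections \cite{Avr89}. They have since been extended to all noetherian local rings; we use the theory developed by Pollitz \cite{Pol19,Pol21}.

Let $R$ be a local ring, and write $\widehat R=Q/I$ with $(Q,\m)$ regular and $I\subseteq\m^2$. Let $f_1,\dots,f_n$ minimally generate $I$, and let $k$ be an algebraic closure of the residue field. The \emph{cohomological support variety} $\V_R(M)$ of a nonzero finitely generated $R$-module $M$ is a closed cone in $\A^n_k$. Its nonzero points are the vectors $a$ for which $M$ has infinite projective dimension over the hypersurface defined by $\sum a_if_i$. The variety $\V_R(R)$ is an invariant of the ring. It is $\{0\}$ exactly when $R$ is a complete intersection \cite{Pol19}, that is, when the \emph{complete intersection defect} $\cid(R)=n-\height I$ is zero.

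Over a complete intersection, every closed cone is the support variety of a module \cite{Ber07,AI07}. The corresponding problem for rings is the starting point of the work of Fagerstrom, Faur, Katz, Mohana Sundaram, Stern and Watson \cite{FFKMSW}.

\begin{questionx}
Which closed cones in $\A^n_k$ are equal to $\V_R(R)$ for some local ring $R$?
\end{questionx}

Previous work has computed $\V_R(R)$ for particular classes of rings. It is a linear space in codepth at most three \cite{Pol21}, and it is all of $\A_k^n$ for Golod rings other than hypersurfaces \cite{BGP24}. A union of two hyperplanes was found in \cite{BGP22}. Monomial ideals give only finitely many varieties for each $n$, and these are listed in \cite{BGP25} for $n\le5$ and in \cite{FFKMSW} for $n=6$; see also \cite{Gin26}. The paper \cite{FFKMSW} also realizes certain unions of coordinate subspaces, as well as the hypersurfaces $V(\chi_1\chi_3\cdots\chi_{n-1}+\chi_2\chi_4\cdots\chi_n)$ for $n\equiv2\pmod 4$.

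Our first theorem goes from the variety to the ring. Set
\[
\ell(1)=5\qquad\text{and}\qquad \ell(r)=(r+1)(r+3)\quad\text{for }r\neq1 .
\]

\begin{introthm}\label{thmA}
Let $k$ be an algebraically closed field, and let $V\subseteq\A^n_k$ be a closed cone containing a linear subspace $L$. Suppose that $V$ is the zero set of a family of forms, all but at most $r$ of which are invariant under translation by $L$. If $\dim L\ge\ell(r)$, then there is a local $k$-algebra $R$, essentially of finite type and with residue field $k$, that has exactly $n$ defining relations and satisfies
\[
\cid(R)=1\qquad\text{and}\qquad \V_R(R)=V .
\]
\end{introthm}

The ambient space is not enlarged, and $\ell(r)$ does not depend on the degrees of the forms. Thus every conical hypersurface containing a five-dimensional subspace is the support variety of a ring. The case $r=0$ says that $V_0\times\A_k^3$ is a support variety for every closed cone $V_0$. For $r>0$ the cone need not have a linear factor, and its projectivization may be smooth. Since equations in many variables always vanish on large linear subspaces, we can answer the Question in a stable range.

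\begin{introthm}\label{thmB}
Let $V\subseteq\A^n_k$ be the zero set of forms of degrees $d_1,\dots,d_r$, and set $\ell=\ell(r)$. If
\[
n\ \ge\ \ell+\sum_{i=1}^r\binom{d_i+\ell-2}{\ell-1},
\]
then $V=\V_R(R)$ for a local ring $R$ as in Theorem~\ref{thmA}.
\end{introthm}

For example, all quadrics in at least $10$ variables and all cubics in at least $20$ variables occur. Some hypothesis is needed, as our last theorem shows. For a closed cone $V$ we write $\PP V$ for the associated projective variety.

\begin{introthm}\label{thmC}
Let $R$ be a local ring that is not a complete intersection.
\begin{enumerate}
\item The variety $\PP\V_R(R)$ is connected. More precisely, if $\V_R(R)$ is the union of proper closed subcones $V_1$ and $V_2$, then $\dim(V_1\cap V_2)\ge\cid(R)$.
\item Every nonzero finitely generated $R$-module $M$ satisfies $\dim\bigl(\V_R(R)\cap\V_R(M)\bigr)\ge\cid(R)$.
\item If $\dim\V_R(R)\le2$, then $\V_R(R)$ is a linear subspace of dimension two.
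\end{enumerate}
\end{introthm}

Part (1) is an analogue for rings of the connectedness theorems of Carlson \cite{Car84} and Bergh \cite{Ber07}, and its proof uses the latter. Those theorems concern indecomposable maximal Cohen--Macaulay modules, whereas $R$ need not be Cohen--Macaulay. The bound $\dim\V_R(M)\ge\cid(R)$ was proved by Briggs, Grifo and Pollitz for Cohen--Macaulay rings \cite{BGP24} and for monomial rings \cite{BGP25}; part (2) strengthens it for modules. Theorems \ref{thmA} and \ref{thmC} do not amount to a complete classification, and Section~\ref{sec:open} records what is left.

The proof of Theorem~\ref{thmA} starts, as in Bruns's work on three-generated ideals \cite{Bru76}, by using a Bourbaki sequence to turn a module into a quotient ring. That ring has too many relations, and the unwanted ones contribute a linear factor to its support variety. We remove them by passing to an almost complete intersection whose first Koszul homology is the canonical module of the quotient. For this to leave exactly $n$ relations, the module has to be defined over a ring of codimension $n-3$. We obtain such rings from varieties of complexes, and this is where the subspace $L$ is used.

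The paper is organized as follows. Section~\ref{sec:prelim} collects background. In Section~\ref{sec:sections} we show that certain linear sections of support varieties are again support varieties of rings. Theorems \ref{thmA} and \ref{thmB} are proved in Section~\ref{sec:real}, and Theorem~\ref{thmC} in Section~\ref{sec:conn}.

\section{Preliminaries}\label{sec:prelim}

From now on $k$ is algebraically closed. The pair $(Q,\m)$ is either a regular local ring with residue field $k$, or a polynomial ring over $k$ with the ideal of its variables. Modules are finitely generated, and complexes have finitely generated total homology. We need support varieties with respect to lists that are not minimal generating sets, so we set these up first.

For $g\in\m^2$ let $K(g)=Q\langle e\mid\partial e=g\rangle$. Let $K$ be the Koszul complex on minimal generators $x_i$ of $\m$, with basis $\xi_i$ in degree one, and choose $\kappa\in\m K_1$ with $\partial\kappa=g$. Adjoining to $K(g)\otimes_QK$ a divided power variable $y$ that kills the cycle $e-\kappa$ gives a semifree resolution of $k$ over $K(g)$. So for a dg $K(g)$-module $M$ we have
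\begin{equation}\label{eq:tor}
\Tor^{K(g)}(M,k)=H\bigl(M\otimes_QK\langle y\rangle\bigr),\qquad \partial y^{(j)}=(e-\kappa)\,y^{(j-1)} .
\end{equation}
We say that $M$ is \emph{finite over $g$} if this homology is bounded. If $g\ne0$ and $M$ is a complex of $Q/(g)$-modules, this means that $M_\m$ has finite projective dimension over $Q_\m/(g)$.

\begin{definition}
Let $\f=f_1,\dots,f_n$ be elements of $\m^2$, with Koszul complex $E=Q\langle e_1,\dots,e_n\rangle$. For $a\in\A^n_k$ set $f_a=\sum a_if_i$ and $e_a=\sum a_ie_i$, lifting the $a_i$ to $Q$ if necessary. A dg $E$-module $M$ is a dg $K(f_a)$-module through $e\mapsto e_a$, and we set
\[
\V_{\f}(M)=\{a\in\A^n_k : M\text{ is not finite over }f_a\}.
\]
\end{definition}

If $Q$ is local and $\f$ minimally generates the defining ideal of $R$, then $\V_{\f}(M)=\V_R(M)$; see \cite[Theorem~5.2.4]{Pol21} or \cite[Section~2]{BGP25}. Part (2) of the next lemma is due to Avramov and Iyengar \cite{AI18}. It also shows that the choice of lifts does not matter for modules.

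\begin{lemma}\label{lem:basic}
Let $M$ be a $Q/(\f)$-module.
\begin{enumerate}
\item In an exact triangle of dg $E$-modules, the variety of each term lies in the union of the other two.
\item If $f_i-f_i'\in\m\ann_Q(M)$ for all $i$, then $\V_{\f}(M)=\V_{\f'}(M)$.
\item Let $Q'$ be obtained from $Q$ by adjoining polynomial or power series variables $\bm t$. The $Q'$-modules $M\otimes_QQ'$ and $M\otimes_QQ'/(\bm t)$ both have variety $\V_{\f}(M)$.
\item If $B$ is a $Q[\bm t]/(\f)$-module that is nonnegatively graded by $\bm t$-degree, then $\V_{\f}(B_0)\subseteq\V_{\f}(B)$.
\item If $g\in\m^2$ is regular on a $Q$-module $N$, then $N/gN$ is finite over $g$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the long exact sequence of Tor. For (2), write $f_a-f'_a=\sum c_ix_i$ with $c_i\in\ann_Q(M)$. The two elements $\kappa$ may be chosen to differ by $\sum c_i\xi_i$, and then the two complexes \eqref{eq:tor} are equal. In (3), the complex \eqref{eq:tor} over $Q'$ is quasi-isomorphic to the one over $Q$ in the first case, and to a finite sum of its shifts in the second. In (4), the complex for $B_0$ over $Q$ is the part of $\bm t$-degree zero of the complex for $B$ over $Q[\bm t]$. For (5), reduce a finite free resolution of $N_\m$ modulo $g$.
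\end{proof}

We will use the following published results.

\begin{chunk}\label{c:ci}
Let $C$ be a complete intersection, complete and with residue field $k$, and let $X$ and $Z$ be $C$-modules.
\begin{enumerate}
\item $\V_C(Z)\subseteq\{0\}$ if and only if $Z$ has finite projective dimension \cite{AB00}.
\item If $X$ is maximal Cohen--Macaulay with complete resolution $T$, and $\V_C(X)\cap\V_C(Z)\subseteq\{0\}$, then $\Hom_C(T,Z)$ is exact \cite[Theorems~4.7 and~5.6]{AB00}.
\item If $X$ is maximal Cohen--Macaulay and $\V_C(X)$ is a union of closed cones $V_1,V_2$ with $V_1\cap V_2=\{0\}$, then $X=X_1\oplus X_2$ with $\V_C(X_i)=V_i$ \cite[Theorem~3.1]{Ber07}.
\item There is an exact sequence $0\to Y\to X'\to Z\to0$ with $X'$ maximal Cohen--Macaulay and $Y$ of finite projective dimension \cite{AuB89}.
\end{enumerate}
\end{chunk}

\begin{chunk}\label{c:order}
Let $F$ be a finite minimal free resolution over a local ring $C$, and let $z\in F_s$ be a basis element, with $s\ge1$. If $\partial z\in\fb F_{s-1}$ for a proper ideal $\fb$, then $\dim C/\fb\le\dim C-s$. This is the order ideal theorem of Evans and Griffith, in the form \cite[Theorem~9.5.2]{BH}. It is stated there for rings containing a field. That hypothesis is used only to obtain big Cohen--Macaulay modules, which exist in general by Andr\'e's theorem \cite{And18}.
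\end{chunk}

\begin{chunk}\label{c:hub}
For every form $\zeta$ of degree $d\geq 1$ over $k$ there are square matrices of linear forms $\alpha_1,\dots,\alpha_d$ with $\alpha_1\cdots\alpha_d=\zeta\cdot\mathrm{id}$ \cite[Section~1]{HUB91}. Their block sum is a matrix of linear forms whose determinant is a positive power of $\zeta$.
\end{chunk}

\section{Linear Sections of Support Varieties}\label{sec:sections}

If $\f$ is any list of elements in the defining ideal of a ring $B$, then $\V_{\f}(B)$ is a linear section of the support variety of $B$. The next theorem realizes such a section by a ring with only as many relations as there are elements in the list. The construction is that of a generic residual intersection \cite{HU88}, translated by $\f$.

\begin{theorem}\label{thm:section}
Let $(P,\m)$ be a polynomial ring over $k$ and let $n\ge2$. Let $J\subseteq\m$ be a radical ideal such that $P/J$ is Cohen--Macaulay of pure codimension $n-1$. Let $f_1,\dots,f_n$ be elements of $J\cap\m^2$ that do not generate $J_\m$. Choose generators $\varphi_1,\dots,\varphi_\mu$ of $J$ and new variables $t_{ij}$, and set
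\[
Q=P[\bm t]_{(\m,\bm t)},\qquad g_i=f_i+\sum_{j}t_{ij}\varphi_j,\qquad R=Q/(g_1,\dots,g_n).
\]
Then $\g$ minimally generates the defining ideal of $R$, and
\[
\cid(R)=1\qquad\text{and}\qquad\V_R(R)=\V_{\f}(P/J).
\]
\end{theorem}

\begin{proof}
Set $I=(\g)Q$. Then $I\subseteq JQ$, and each $g_i$ lies in the square of the maximal ideal. We claim that
\begin{equation}\label{eq:generic}
I_\q=JQ_\q\qquad\text{for every prime $\q$ of $Q$ with }\height\q\le n-1 .
\end{equation}
We may assume that $I\subseteq\q$. After inverting $\varphi_j$, the elements $g_1,\dots,g_n$ can replace $t_{1j},\dots,t_{nj}$ as variables. So if $\varphi_j\notin\q$ then $\height\q\ge n$. Therefore $J\subseteq\q$, and $\q=\p Q$ for a minimal prime $\p$ of $J$. As $J$ is radical, $JQ_\q$ is the maximal ideal of $Q_\q$. The cotangent space of $Q_\q$ has dimension $n-1$ over $\kappa(\p)(\bm t)$, and we may assume that $\varphi_1,\dots,\varphi_{n-1}$ is a basis. The determinant of $g_1,\dots,g_{n-1}$ in this basis is a polynomial in $\bm t$ over $\kappa(\p)$. It is nonzero, because it contains the monomial $t_{11}\cdots t_{n-1,n-1}$. Nakayama's lemma now gives \eqref{eq:generic}.

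It follows that $\height I=n-1$. If $I$ were generated by $n-1$ elements it would be unmixed, and \eqref{eq:generic} would give $I=JQ$. Setting $\bm t=0$, we would find that $\f$ generates $J_\m$. So $\g$ is a minimal generating set and $\cid(R)=1$.

Let $E$ be the Koszul complex on $\g$, and let $B=Q/JQ$. Since $I$ has grade $n-1$, we have $H_i(E)=0$ for $i\ge2$ and $H_1(E)\cong\Ext^{n-1}_Q(R,Q)$; see \cite[Theorem~1.6.16]{BH}. By \eqref{eq:generic} the module $JQ/I$ has grade at least $n$. Hence
\[
H_1(E)\cong\Ext_Q^{n-1}(B,Q)=\omega_B ,
\]
and there is an exact triangle of dg $E$-modules $\Sigma\omega_B\to E\to R\to$.

Fix $a\ne0$. The algebra $E$ is a finite semifree $K(g_a)$-module, so it is finite over $g_a$. Thus $R$ is finite over $g_a$ if and only if $\omega_B$ is. Over the hypersurface $H=Q/(g_a)$, the functor $\RHom_H(-,H)$ is a duality on the bounded derived category and preserves perfect complexes. As $B$ is Cohen--Macaulay, it takes $B$ to a shift of $\omega_B$. So $\omega_B$ is finite over $g_a$ if and only if $B$ is, and we obtain $\V_R(R)=\V_{\g}(B)$.

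Finally, $g_i-f_i\in(\bm t)J$ for each $i$. Lemma~\ref{lem:basic}(2) and (3) give $\V_{\g}(B)=\V_{\f}(B)=\V_{\f}(P/J)$.
\end{proof}

\begin{example}
Take $P=k[x]$, $J=(x)$ and $\f=0,0$. Then $R$ is defined by $t_1x$ and $t_2x$, and $\V_R(R)=\A^2_k$. As in this example, the ring $R$ need not be Cohen--Macaulay.
\end{example}

\section{Realizing Cones as Support Varieties}\label{sec:real}

To apply Theorem~\ref{thm:section} we need a reduced Cohen--Macaulay ring of codimension $n-1$ with a prescribed variety. The next lemma adds the variety of a complex to that of a ring, at the cost of two in codimension. It is a version of the generic Bourbaki ideal of Simis, Ulrich and Vasconcelos \cite{SUV03}.

\begin{lemma}\label{lem:bourbaki}
Let $(P,\m)$ be a polynomial ring over $k$. Let $\fa\subseteq\m$ be a radical ideal such that $A=P/\fa$ is Cohen--Macaulay of pure codimension $c$ and of dimension at least three. Let $\f$ be a list in $\fa\cap\m^2$, and let $M$ be a complex of $A$-modules whose homology is supported at $\m$. Then there are variables $\bm s$ and a radical ideal $J$ of $P[\bm s]$, with $\fa\subseteq J\subseteq(\m,\bm s)$, such that $B=P[\bm s]/J$ is Cohen--Macaulay of pure codimension $c+2$ and
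\[
\V_{\f}(B)=\V_{\f}(A)\cup\V_{\f}(M).
\]
\end{lemma}

\begin{proof}
Let $F$ be a bounded below resolution of $M$ by finite free $A$-modules. For $m\gg0$ the module
\[
X=A^2\oplus\coker(F_{m+1}\to F_m)
\]
is maximal Cohen--Macaulay at every prime, and Lemma~\ref{lem:basic}(1) gives
\begin{equation}\label{eq:syz}
\V_{\f}(A)\cup\V_{\f}(X)=\V_{\f}(A)\cup\V_{\f}(M).
\end{equation}
The complex $F$ is locally split exact on $U=\Spec A\smallsetminus\{\m\}$. So $X|_U$ is locally free of constant rank $\rho\ge2$ and has trivial determinant. Since $A$ has depth at least two at $\m$, a trivialization of the determinant defines a map $\det\colon\bigwedge^\rho X\to\Gamma(U,\mathcal O_U)=A$.

Choose generators $x_1,\dots,x_\nu$ of $X$ and variables $s_{ij}$ for $1\le i\le\rho-1$ and $1\le j\le\nu$. Set $A'=A[\bm s]$, $X'=X\otimes_AA'$ and $\sigma_i=\sum_js_{ij}x_j$. Consider the complex
\begin{equation}\label{eq:bourbaki}
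0\longrightarrow (A')^{\rho-1}\xrightarrow{\ \sigma\ }X'\xrightarrow{\ \psi\ }A',\qquad
\psi(x)=\det(\sigma_1\wedge\dots\wedge\sigma_{\rho-1}\wedge x).
\end{equation}
Let $\fb$ be the image of $\psi$, and let $B=A'/\fb$.

Locally on $U$, the surjection $A^\nu\to X$ becomes a coordinate projection after a change of basis. After the corresponding linear change of the variables $\bm s$, the matrix of $\sigma$ is a generic $\rho\times(\rho-1)$ matrix, and \eqref{eq:bourbaki} is its Hilbert--Burch complex. Thus, away from $V(\m A')$, the complex \eqref{eq:bourbaki} is exact, the ideal $\fb$ has height two, and $B$ is reduced.

At primes containing $\m A'$, the terms of \eqref{eq:bourbaki} have depth at least three. The acyclicity lemma therefore shows that \eqref{eq:bourbaki} is exact everywhere. It is a resolution of $B$ of length two by maximal Cohen--Macaulay modules, and $\height\fb\ge2$. So $B$ is Cohen--Macaulay of pure codimension two in $A'$. In particular no associated prime of $B$ contains $\m A'$, and so $B$ is reduced.

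The ideal $\fb$ is generated in $\bm s$-degree $\rho-1\ge1$. Hence $B$ is graded with $B_0=A$, and $\V_{\f}(A)\subseteq\V_{\f}(B)$ by Lemma~\ref{lem:basic}(4). Applying Lemma~\ref{lem:basic}(1) and (3) to \eqref{eq:bourbaki} now gives $\V_{\f}(B)=\V_{\f}(A)\cup\V_{\f}(X)$. The result follows from \eqref{eq:syz}.
\end{proof}

We thus need a ring $A$ of codimension $n-3$ and an $A$-complex with a prescribed variety. The $n$ elements $\f$ cannot then form a regular sequence. It turns out to be enough that they behave like one in low degrees.

\begin{definition}\label{def:core}
An \emph{$r$-core of size $\ell$} consists of an $\N^p$-graded polynomial ring $(P_0,\m_0)$ over $k$, a homogeneous radical ideal $\fa_0\subseteq\m_0$, and elements $f_1,\dots,f_\ell\in\fa_0\cap\m_0^2$ that are homogeneous of one degree $D\ne0$, subject to two conditions:
\begin{enumerate}
\item the ring $A_0=P_0/\fa_0$ is Cohen--Macaulay of pure codimension $\ell-3$;
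\item the map to $A_0$ from the Koszul complex $E_0$ on $f_1,\dots,f_\ell$ is a quasi-isomorphism in every internal degree $\le rD$.
\end{enumerate}
Here the exterior variables have internal degree $D$, and $\N^p$ is ordered componentwise.
\end{definition}

\begin{lemma}\label{lem:core}
For each $r\ge0$ there is an $r$-core of size $\ell(r)$.
\end{lemma}

\begin{proof}
For $r=0$ take $P_0=A_0=k$, $f_1=f_2=f_3=0$ and $D=1$.

For $r=1$ let $f_1,\dots,f_5$ be the maximal minors of a generic $4\times5$ matrix, let $\fa_0$ be the ideal they generate, and use the standard grading. This ideal is prime and perfect of height two. Condition (2) holds because the minors are linearly independent over $k$.

Let $r\ge2$. Let $X$ and $Y$ be generic matrices of sizes $(r+1)\times2r$ and $2r\times(r+3)$, whose entries have degrees $(1,0)$ and $(0,1)$ respectively. Let $P_0=k[X,Y]$, and let $f_1,\dots,f_\ell$ be the $\ell=(r+1)(r+3)$ entries of $XY$, so that $D=(1,1)$. Set
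\[
\fa_0=I_1(XY)+I_{r+1}(X)+I_{r+1}(Y).
\]
This ideal defines a variety of complexes. By a theorem of De Concini and Strickland \cite{DS81}, the ring $A_0$ is a Cohen--Macaulay domain. A general point of the variety is given by an $r$-dimensional subspace $G\subseteq k^{2r}$, a surjection $k^{r+3}\to G$, and a map $k^{2r}/G\to k^{r+1}$. Hence $\dim A_0=r^2+r(r+3)+r(r+1)$. As $\dim P_0=2r(2r+4)$, the codimension is $r^2+4r=\ell-3$.

The minors have degrees $(r+1,0)$ and $(0,r+1)$, so $H_0(E_0)$ agrees with $A_0$ in degrees $\le(r,r)$. For $j\le r$, the part of $E_0$ of $Y$-degree $j$ is a complex of free $k[X]$-modules of length at most $r$. At a prime of $k[X]$ not containing $I_{r+1}(X)$, the matrix $X$ is split surjective. There the entries of $XY$ are part of a basis of the linear forms in $Y$, so the complex is acyclic. Since $I_{r+1}(X)$ has height $r$, the acyclicity lemma shows that the complex is acyclic. This proves (2).
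\end{proof}

Let $\Lambda=\bigwedge(k^n)$, with generators $e_1,\dots,e_n$ of homological degree one. Following Aramova, Avramov and Herzog \cite{AAH00}, the \emph{rank variety} of a finite dimensional graded $\Lambda$-module $W$ is
\[
\V^{\mathrm{rk}}(W)=\{a\in\A^n_k : \text{the complex }(W,e_a)\text{ is not exact}\}.
\]

\begin{theorem}\label{thm:main}
Let $W$ be a finite dimensional graded $\Lambda$-module, and let $L\subseteq\V^{\mathrm{rk}}(W)$ be a linear subspace of dimension $\ell=\ell(r)$ such that $\bigwedge^{r+1}(L)\cdot W=0$. Then there is a local ring $R$, essentially of finite type over $k$ and with residue field $k$, that has exactly $n$ relations and satisfies $\cid(R)=1$ and $\V_R(R)=\V^{\mathrm{rk}}(W)$.
\end{theorem}

\begin{proof}
Choose coordinates so that $L$ is spanned by the first $\ell$ basis vectors. Fix an $r$-core of size $\ell$, with the notation of Definition~\ref{def:core}. Let $P_1$ be the polynomial ring on variables $z_1,z_2,z_3$ and $u_i,v_i$ for $\ell<i\le n$. Set $f_i=u_iv_i$ for $\ell<i\le n$, and let $E_1$ be the Koszul complex over $P_1$ on this regular sequence. Put
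\[
A_1=H_0(E_1),\qquad P=P_0\otimes_kP_1,\qquad A=A_0\otimes_kA_1,\qquad E=E_0\otimes_kE_1 .
\]
Then $E$ is the Koszul complex on $\f=f_1,\dots,f_n$. The ring $A$ is reduced and Cohen--Macaulay, of pure codimension $n-3$ in $P$ and of dimension at least three.

We first check that
\begin{equation}\label{eq:inL}
\V_{\f}(A)\subseteq L .
\end{equation}
Suppose that $a_j\ne0$ for some $j>\ell$. Let $N$ be the quotient of $P$ by $\fa_0$ and the $f_i$ with $i>\ell$ and $i\ne j$. On $N$ the element $f_a$ acts as $a_ju_jv_j$, so it is regular, and $N/f_aN=A$. By Lemma~\ref{lem:basic}(5), $a\notin\V_{\f}(A)$.

Next regard $W$ as a dg $E$-module with zero differential, through the map $E\to E/\m E=\Lambda$. As $\m W=0$, both the differential of $K$ and the element $\kappa$ act as zero in \eqref{eq:tor}. So \eqref{eq:tor} is a finite sum of shifts of the complex
\[
\cdots\xrightarrow{\ e_a\ }Wy^{(2)}\xrightarrow{\ e_a\ }Wy\xrightarrow{\ e_a\ }W .
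\]
Its homology is bounded exactly when $(W,e_a)$ is exact. Thus $\V_{\f}(W)=\V^{\mathrm{rk}}(W)$.

We now replace $W$ by a complex of $A$-modules. Let $\overline{E}_0$ and $\overline{A}_0$ be the quotients of $E_0$ and $A_0$ by the ideals spanned by all internal degrees that are not $\le rD$. The map $E_0\to\bigwedge(L)$ is graded, and $\bigwedge^j(L)$ has degree $jD$. So the ideal we have removed from $E_0$ maps into $\bigwedge^{>r}(L)$, which annihilates $W$. Hence $W$ is a dg module over $\overline E=\overline E_0\otimes_kE_1$. By Definition~\ref{def:core}(2), the map
\[
\overline E\longrightarrow\overline A=\overline A_0\otimes_kA_1
\]
is a quasi-isomorphism of dg algebras. Let $G\to W$ be a semifree resolution over $\overline E$, and set $M=\overline A\otimes_{\overline E}G$. Then $M$ is a complex of $A$-modules, and $W\leftarrow G\to M$ are quasi-isomorphisms of dg $E$-modules. Therefore $H(M)$ is supported at $\m$, and $\V_{\f}(M)=\V^{\mathrm{rk}}(W)$.

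Lemma~\ref{lem:bourbaki} now gives a reduced Cohen--Macaulay ring $B=P[\bm s]/J$ of pure codimension $n-1$. By \eqref{eq:inL} and the hypothesis $L\subseteq\V^{\mathrm{rk}}(W)$, we have
\[
\V_{\f}(B)=\V_{\f}(A)\cup\V^{\mathrm{rk}}(W)=\V^{\mathrm{rk}}(W).
\]
The elements $\f$ lie in the defining ideal of $A$, which has height $n-3$, so they do not generate $J$ at the origin. Theorem~\ref{thm:section} produces the ring $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Shrinking $L$, we may assume that $\dim L=\ell(r)$. Write $V=V(\zeta_1,\dots,\zeta_m)$, where the $\zeta_j$ have positive degree and $\zeta_j$ is invariant under translation by $L$ for $j>r$. By \ref{c:hub}, there is a square matrix $\alpha_j$ of linear forms whose determinant is a positive power of $\zeta_j$. For $j>r$ the form $\zeta_j$ is a polynomial in linear forms that vanish on $L$, so we may choose $\alpha_j$ to vanish on $L$.

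Let $W_j$ be the $\Lambda$-module, concentrated in degrees $0$ and $1$, on which $e_a$ acts by the matrix $\alpha_j(a)$. Let $W=W_1\otimes_k\dots\otimes_kW_m$, where $e_a$ acts as the differential of the tensor product of the complexes $(W_j,e_a)$. By the K\"unneth formula, $(W,e_a)$ is exact if and only if some $\alpha_j(a)$ is invertible. Thus $\V^{\mathrm{rk}}(W)=V$.

Elements of $L$ act only on the first $r$ factors, and each factor is concentrated in two degrees. So $\bigwedge^{r+1}(L)\cdot W=0$, and Theorem~\ref{thm:main} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
By Theorem~\ref{thmA} it suffices to find a subspace of dimension $\ell$ in $V$. Let $\zeta_1,\dots,\zeta_r$ be the given forms, and suppose that $L\subseteq V$ has dimension $j<\ell$. Choose a complement $L'$, and expand $\zeta_i(x+v)$ as a polynomial in $x\in L$, with $v\in L'$. The terms of degree $d_i$ in $x$ vanish. The remaining coefficients are $\binom{d_i+j-1}{j}$ forms of positive degree in $v$. Since
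\[
\dim L'\ \ge\ n-\ell+1\ >\ \sum_i\binom{d_i+\ell-2}{\ell-1}\ \ge\ \sum_i\binom{d_i+j-1}{j},
\]
these forms have a common zero $v\ne0$. Then $L+kv\subseteq V$, and we conclude by induction.
\end{proof}

\begin{example}
For $n\ge6$, every conical hypersurface in $\A^n_k$ with a hyperplane as a component is the support variety of a ring. This includes all central hyperplane arrangements. For $n=5$, the case $r=0$ realizes every finite union of hyperplanes in a pencil. So five relations already give infinitely many varieties up to linear isomorphism, whereas five monomials give only linear spaces and a pair of hyperplanes \cite{BGP25}.
\end{example}

\section{Connectedness of Support Varieties}\label{sec:conn}

In this section $R$ is a local ring that is not a complete intersection. Completion and extension of the residue field change neither support varieties nor $\cid(R)$. So we assume that $R=Q/I$, where $Q$ is a complete regular local ring with residue field $k$ and $I\subseteq\m^2$. We set $h=\height I$. We will deduce Theorem~\ref{thmC} from the following statement.

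\begin{theorem}\label{thm:conn}
Let $N\subseteq\A^n_k$ be a linear subspace with $\dim N>h$. Then $\PP(\V_R(R)\cap N)$ is connected, and it meets $\PP\V_R(M)$ for every nonzero $R$-module $M$.
\end{theorem}

Fix such a subspace $N$, of dimension $s$. Choose minimal generators $f_1,\dots,f_n$ of $I$ so that $N$ is spanned by the first $s$ basis vectors, and set
\[
C=Q[\![y_1,\dots,y_s]\!]/(f_1-y_1^2,\dots,f_s-y_s^2).
\]
This is a complete intersection with $\dim C=\dim Q$. Let $\mathfrak n$ be its maximal ideal. Sending each $y_i$ to zero makes $R$ a quotient of $C$. By Lemma~\ref{lem:basic}(2) and (3), every $R$-module $M$ satisfies
\begin{equation}\label{eq:restrict}
\V_C(M)=\V_R(M)\cap N .
\end{equation}
By \ref{c:ci}(4) there is an exact sequence of $C$-modules
\[
0\longrightarrow Y\longrightarrow X\oplus F\xrightarrow{\ \pi\ }R\longrightarrow0,
\]
where $Y$ has finite projective dimension, $F$ is free, and $X$ is maximal Cohen--Macaulay with no free summand.

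\begin{chunk}\label{c:pushout}
Suppose that $X=X'\oplus X''$. Choose an embedding $\iota\colon X'\to G$ into a free module, and form the pushout
\[
Z=(R\oplus G)/\{(\pi(x),-\iota(x)) : x\in X'\},
\]
with its natural map $\phi\colon R\to Z$. The natural map $X''\oplus F\oplus G\to Z$ is surjective and restricts to $\phi\pi$ on $X''$. Its kernel is the image of $Y$ under the injection $(x',x'',w)\mapsto(x'',w,\iota(x'))$. So we have an exact sequence
\begin{equation}\label{eq:pushout}
0\longrightarrow Y\longrightarrow X''\oplus F\oplus G\longrightarrow Z\longrightarrow0 .
\end{equation}
\end{chunk}

The next lemma says that Auslander's $\delta$-invariant of the $C$-module $R$ is zero. The use of order ideals in its proof is modelled on Bruns's work on products in Koszul homology \cite{Bru93}.

\begin{lemma}\label{lem:delta}
We have $\pi(X)=R$.
\end{lemma}

\begin{proof}
Suppose that $\pi(X)\subseteq\mathfrak nR$, and apply \ref{c:pushout} with $X'=X$. Then $Z$ has finite projective dimension by \eqref{eq:pushout}. The surjection $R\to k$ vanishes on $\pi(X)$, so it extends to $Z$.

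Let $K(\bm y)$ be the Koszul complex on $y_1,\dots,y_s$ over $C$, and let $F^Z$ and $F^k$ be the minimal free resolutions of $Z$ and $k$. Lift the maps $C/(\bm y)\to R\to Z\to k$ to chain maps
\[
K(\bm y)\longrightarrow F^Z\longrightarrow F^k .
\]
The $y_i$ are part of a minimal generating set of $\mathfrak n$. So $K(\bm y)$ is a subcomplex of $F^k$ and a direct summand in each degree \cite[Theorem~6.3.5]{Avr98}. The composite above is homotopic to this inclusion, and both complexes are minimal, so the composite is injective modulo $\mathfrak n$.

Hence the generator of $K(\bm y)_s$ maps to a basis element $z\in F^Z_s$, and $\partial z\in(\bm y)F^Z_{s-1}$. By \ref{c:order}, $\dim C/(\bm y)\le\dim C-s$. But $C/(\bm y)$ surjects onto $R$, and $\dim R=\dim C-h>\dim C-s$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:ghost}
Let $X'$ be a direct summand of $X$ with $\pi(X')=R$. Let $M$ be an $R$-module, and let $\phi\colon M\to Z$ be a map of $C$-modules with $\V_C(X')\cap\V_C(Z)\subseteq\{0\}$. Then $\Tor^C(\phi,k)=0$.
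\end{lemma}

\begin{proof}
Choose $\xi\in X'$ with $\pi(\xi)=1$. Then $\phi$ factors as
\[
M\xrightarrow{\ \theta\ }\Hom_C(X',Z)\xrightarrow{\ \mathrm{ev}_\xi\ }Z,\qquad\theta(m)(x)=\phi(\pi(x)m).
\]
Write $(-)^*=\Hom_C(-,C)$. Let $T$ be a complete resolution of $X'$, with $X'=\coker(T_1\to T_0)$. By \ref{c:ci}(2) the complex $T^*\otimes_CZ=\Hom_C(T,Z)$ is exact. The module $X'^*$ is resolved by $\cdots\to T_{-2}^*\to T_{-1}^*$. It follows that $\Tor^C_{>0}(X'^*,Z)=0$, and that the natural map $X'^*\otimes_CZ\to\Hom_C(X',Z)$ is bijective.

Therefore $\mathrm{ev}_\xi$ is identified with $\xi^*\otimes^{\mathrm L}_CZ$, where $\xi^*\colon X'^*\to C$ is evaluation at $\xi$. The image of $\xi^*$ lies in $\mathfrak n$, because $X'$ has no free summand. So $\xi^*$ lifts to a chain map, from a free resolution of $X'^*$ to $C$, that is zero modulo $\mathfrak n$. Its tensor product with a free resolution of $Z$ is also zero modulo $\mathfrak n$. Hence $\Tor^C(\mathrm{ev}_\xi,k)=0$.
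\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conn}]
By \eqref{eq:restrict} and Lemma~\ref{lem:basic}(1), $\V_C(X)=\V_C(R)=\V_R(R)\cap N$. Let $M$ be an $R$-module whose variety meets this cone at most in the origin. Lemmas \ref{lem:delta} and \ref{lem:ghost}, applied with $X'=X$ and $\phi=\mathrm{id}_M$, give $M\otimes_Ck=0$. So $M=0$, which proves the second assertion.

Now suppose that $\V_C(X)=V_1\cup V_2$, where $V_1$ and $V_2$ are nonzero closed cones with $V_1\cap V_2=\{0\}$. By \ref{c:ci}(3), $X=X_1\oplus X_2$ with $\V_C(X_i)=V_i$. Since $R$ is local and $\pi(X)=R$, we may assume that $\pi(X_1)=R$. Apply \ref{c:pushout} with $X'=X_1$ and $X''=X_2$.

By \eqref{eq:pushout} we have $\V_C(Z)=V_2$, so Lemma~\ref{lem:ghost} shows that $\Tor^C(\phi,k)=0$. On the other hand, \eqref{eq:pushout} shows that $\phi\pi\colon X_2\to Z$ induces isomorphisms on $\Tor_i^C(-,k)$ for $i\gg0$. So $X_2$ has finite projective dimension. This contradicts $V_2\ne\{0\}$.
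\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Write $V=\V_R(R)$. Theorem~\ref{thm:conn} applies to every subspace of codimension less than $\cid(R)$.

(2) The cone $V\cap\V_R(M)$ has a nonzero point in every subspace of codimension $\cid(R)-1$. So its dimension is at least $\cid(R)$. In particular $\dim V\ge\cid(R)$.

(1) Suppose that $t=\dim(V_1\cap V_2)<\cid(R)$. We may assume that $\dim V_1=\dim V$, so that $\dim V_1>t$. Choose $b\in V_2\smallsetminus V_1$. The projection $k^n\to k^n/kb$ is finite on $V_1$. A general subspace of codimension $t$ in $k^n/kb$ therefore meets the image of $V_1$ nontrivially, and meets the image of $V_1\cap V_2$ only at zero. Its preimage $N$ satisfies
\[
N\cap V_1\ne\{0\},\qquad b\in N\cap V_2,\qquad N\cap V_1\cap V_2\subseteq kb\cap V_1=\{0\}.
\]
So $\PP(V\cap N)$ is disconnected, contradicting Theorem~\ref{thm:conn}.

(3) Let $m=\dim V\le2$. By (2) we have $m\ge1$ and $n-m\le h$. As $k$ is infinite, we can choose minimal generators of $I$ so that $f_1,\dots,f_{n-m}$ is a regular sequence whose span meets $V$ only at zero. Indeed, at the $j$th step we must avoid finitely many proper subspaces of $I/\m I$, together with a cone of dimension at most $m+j-1<n$. Set $C'=Q/(f_1,\dots,f_{n-m})$ and $J=IC'$. By \ref{c:ci}(1), $R=C'/J$ has finite projective dimension over $C'$. The ideal $J$ is minimally generated by $m$ elements, and it contains a regular element because it is nonzero of finite projective dimension. If $m=1$ then $R$ is a complete intersection, so $m=2$.

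By MacRae's theorem \cite{Mac63}, a two-generated ideal of finite projective dimension has projective dimension at most one. By the Hilbert--Burch theorem, there are then $x,u,v\in Q$ such that the complex
\[
G\colon\quad 0\longrightarrow Q\xrightarrow{\ (v,\,-u)^{\mathsf T}\ }Q^2\xrightarrow{\ (xu,\ xv)\ }Q\longrightarrow0
\]
becomes a resolution of $R$ after tensoring with $C'$. We may take $f_{n-1}=xu$ and $f_n=xv$. Since $G\otimes_QC'$ is acyclic, Nakayama's lemma shows that $G$ is acyclic and that $f_1,\dots,f_{n-2}$ is a regular sequence on $Q/(xu,xv)$.

Suppose that $a_j\ne0$ for some $j\le n-2$. Then $f_a$ is regular on the quotient of $Q$ by all the $f_i$ with $i\ne j$, and dividing by $f_a$ gives $R$. By Lemma~\ref{lem:basic}(5), $a\notin V$. Thus $V$ lies in the plane $a_1=\dots=a_{n-2}=0$, and it equals this plane because $\dim V=2$.
\end{proof}

\begin{corollary}
For a local ring $R$ with at most three defining relations, $\V_R(R)$ is a linear subspace of dimension different from one.
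\end{corollary}

\begin{proof}
A closed cone in $\A_k^n$ with $n\le3$ either has dimension at most two or is all of $\A^3_k$. Apply Theorem~\ref{thmC}(3).
\end{proof}

\section{Open Questions}\label{sec:open}

In the proof of Theorem~\ref{thm:main}, the variety of the auxiliary ring $A$ survives in the final answer. This is why the cone is required to contain $L$.

\begin{question}
Is there an integer $n_0$ such that, for $n\ge n_0$, conical hypersurfaces in $\A^n_k$ of every degree are support varieties of rings?
\end{question}

Theorem~\ref{thmC} settles dimension at most two, and Theorem~\ref{thmA} gives infinitely many nonlinear examples in dimension four. A positive answer to the next question would complete the classification for rings with four relations.

\begin{question}
If $\dim\V_R(R)=3$, must $\V_R(R)$ be linear?
\end{question}

A union of two linear subspaces, neither containing the other, occurs if they meet in dimension at least three. This follows from Theorem~\ref{thmA} with $r=0$; for the double broom ideals of \cite{FFKMSW} the two subspaces meet in dimension exactly three. By Theorem~\ref{thmC}, such a union does not occur if the subspaces meet only at the origin.

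\begin{question}
Can two components of $\V_R(R)$ whose union is $\V_R(R)$ meet in dimension one or two?
\end{question}

\end{document}
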